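\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\te{\theta}\def\vt{\vartheta}
\def\la{\lambda}\def\si{\sigma}\def\om{\omega}\def\ka{\kappa}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\wt{\widetilde}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}
\newcommand{\bpsi}[3]{\,{}_{2}\psi_{2}\!\left(\genfrac{}{}{0pt}{}{#1}{#2}\,;#3\right)}

\begin{document}
\title[Completeness of the $q$-Meixner functions]
{Completeness of the $q$-Meixner functions\\ for arbitrary parameters}
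\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral decomposition of the $q$-Meixner difference operator
on a $q$-half-line and on a full $q$-line, for all complex parameters for which
the weight has moments of every order. No positivity or genericity is assumed.
The operator is similar to an explicit direct sum of Jordan blocks of size at
most four, so its root functions give a Riesz basis. This extends the spectral
theorem of Groenevelt and Koelink, and shows that their orthogonal system for
the non-positive measures is complete. For the positive measures we calculate
the Pick function in the Nevanlinna parametrization. In the remaining limit
cases we determine exactly when the spectral decomposition persists.
\end{abstract}

\keywords{Indeterminate moment problem, $q$-Meixner functions, Riesz basis, Pick function}
\maketitle

\section{Introduction}

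For most solutions of an indeterminate moment problem the polynomials span only
a part of the weighted $L^2$-space, see Akhiezer \cite{Akh}. An explicit
solution therefore raises two questions: which functions span the rest of the
space, and which Pick function labels the solution in Nevanlinna's
parametrization? In this paper we consider these questions for the weight
\begin{equation}\label{eq:w}
w(x)=\frac{(-qx;q)_\infty}{(-ax,-bx;q)_\infty},
\end{equation}
whose orthogonal polynomials are relabeled $q$-Meixner polynomials. For the
indeterminate moment problems in the $q$-Askey scheme in general we refer to
Christiansen \cite{Chr}.

Groenevelt and Koelink \cite[Thm.~3.1, Cor.~3.2]{GK} answered the first question
on the lattice $-q^\N\cup tq^\Z$ when the measure is positive. They did so by
diagonalizing a self-adjoint $q$-difference operator $L$. On a full $q$-line
$t_-q^\Z\cup t_+q^\Z$, $t_-<0<t_+$, the weight is never positive. There they
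found four mutually orthogonal families of eigenfunctions for generic
parameters \cite[\S5]{GK}, and left completeness open. They also left open the
determination of the Pick function of the positive measures, see the discussion
after \cite[Cor.~3.2]{GK}.

We solve both problems. Theorem \ref{thm:main} describes $L$ up to similarity on
both types of lattice, for all non-zero complex $a,b,t_\pm$ for which the
measure is defined. It follows that the four families of \cite{GK} form a Riesz
basis after normalization. The genericity condition of \cite{GK} turns out to be
necessary and sufficient for completeness of the eigenfunctions. When it fails,
infinitely many non-trivial Jordan blocks appear, and the Jordan chains form a
Riesz basis. The Pick function is given in Theorem \ref{thm:pick}. Finally,
Theorem \ref{thm:limit} states exactly when Theorem \ref{thm:main} remains true
for $ab=0$, so that every pair $(a,b)\in\C^2$ is accounted for.

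The matching conditions at the origin and the construction of the Green kernel
go back to Koelink and Stokman \cite{KS}, and were used on a full $q$-line by
Groenevelt \cite{Gr1}, \cite{Gr2}. In these papers the measure is positive, and
completeness is supplied by the spectral theorem. We use instead the classical
contour integration method of Birkhoff \cite{Bir}. The spectrum accumulates at a
finite point as well as at infinity, and the main work is an estimate for the
Green kernel that is uniform in both regimes. The Casorati determinant that we
need is, up to normalization, the one in \cite[Lemmas 3.12, 5.5]{GK}. We rederive
it in a form without exceptional parameters. For a general class of complex
Jacobi matrices, the relation between multiple zeros of such a determinant and
root vectors is studied by \v Stampach \cite{St}. Another explicitly solvable
non-self-adjoint Jacobi operator is treated by Siegl and \v Stampach \cite{SS},
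who prove completeness and leave the basis property open.

The paper is organized as follows. Section \ref{sec:operator} introduces the
operator. Section \ref{sec:spectral} contains the main theorem and its proof,
and Section \ref{sec:R} applies it to the non-positive measures of \cite{GK}.
The Pick function is calculated in Section \ref{sec:pick}. In Section
\ref{sec:limit} we treat the limit cases, which include the Al-Salam--Carlitz II
operator of \cite{Gr2}.

\emph{Notation.} We fix $0<q<1$, and write $\N=\{0,1,2,\dots\}$ and
$\C^*=\C\setminus\{0\}$. For $q$-shifted factorials and basic hypergeometric
series we follow \cite{GR}. We put $\te(x)=(x,q/x;q)_\infty$,
$\te(x,y)=\te(x)\te(y)$ and $\vt(x)=\te(-|x|)>0$. Then $\te(x)=-x\te(1/x)$, and
for $k\in\Z$
\begin{equation}\label{eq:theta}
\te(xq^k)=(-x)^{-k}q^{-k(k-1)/2}\te(x),\qquad
\vt(xq^k)=|x|^{-k}q^{-k(k-1)/2}\vt(x).
\end{equation}
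The letter $C$ denotes positive constants that do not depend on the spectral
variable or on the lattice points, and $f\asymp g$ means $g/C\le f\le Cg$. A
Riesz basis is the image of an orthonormal basis under a bounded operator with
bounded inverse. Similarity of operators refers to such maps as well.

\section{The $q$-integral and the difference operator}\label{sec:operator}

We work on a lattice $X=X_-\cup X_+$ with two branches. The following condition
is assumed throughout. It says that the branches are distinct and that $w$ is
finite and non-zero on $X$.

\begin{cond}\label{cond}
Let $a,b\in\C$ and $t_\pm\in\C^*$, with $t_-/t_+\notin q^\Z$ and
$t_+\notin-q^\Z$. Let $X_+=t_+q^\Z$, and either
\begin{enumerate}[(I)]
\item $t_-\notin-q^\Z$ and $X_-=t_-q^\Z$, or
\item $t_-=-1$ and $X_-=-q^\N$.
\end{enumerate}
Moreover, $(-ax,-bx;q)_\infty\ne0$ for $x\in X$.
\end{cond}

Put $\om(x)=\pm(1-q)xw(x)$ for $x\in X_\pm$, and let $\cH=\ell^2(X,|\om|)$, with
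inner product $\langle\cdot,\cdot\rangle$. The Jackson $q$-integral
\[
(f,g)=\int_X f(x)g(x)w(x)\,d_qx=\sum_{x\in X}f(x)g(x)\om(x)
\]
is a bounded non-degenerate bilinear form on $\cH$. Since
$w(qx)/w(x)=(1+ax)(1+bx)/(1+qx)$, all moments exist if and only if $ab\ne0$. We
write $\wt f=|\om|^{1/2}|f|$, and $e_x=|\om(x)|^{-1/2}\de_x$ for the standard
orthonormal basis of $\cH$.

The operator of \cite{GK} is
\begin{gather*}
(Lf)(x)=A(x)[f(qx)-f(x)]+B(x)[f(x/q)-f(x)],\\
A(x)=\Big(a+\frac1x\Big)\Big(b+\frac1x\Big),\qquad B(x)=\frac qx\Big(1+\frac1x\Big).
\end{gather*}
In case (II) it is well defined because $B(-1)=0$. It is convenient to use
$M=L+ab$, that is,
\[
(Mf)(x)=A(x)f(qx)+\be(x)f(x)+B(x)f(x/q),\qquad
\be(x)=-\frac{a+b+q}{x}-\frac{1+q}{x^2}.
\]
Let $f(0^\pm)$ and $f'(0^\pm)$ be the limits of $f(x)$ and of
$\frac{f(x)-f(qx)}{(1-q)x}$ as $x\to0$ in $X_\pm$. The domain of $L$ and $M$ is
\[
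\cD=\{f\in\cH\mid Mf\in\cH,\ f(0^-)=f(0^+),\ f'(0^-)=f'(0^+)\}.
\]

We put $v(x)=(1-q)xA(x)w(x)=(1-q)qxB(qx)w(qx)$ and
$\partial f(x)=v(x)[f(x)-f(qx)]$. The Casorati determinant is
\[
D(f,g)(x)=v(x)\big[f(x)g(qx)-f(qx)g(x)\big]=(g\,\partial f-f\,\partial g)(x).
\]
Note that $\partial f(0^\pm)=(1-q)^2f'(0^\pm)$. The definitions give
\begin{align}
(1-q)xw(x)(Lf)(x)&=\partial f(x/q)-\partial f(x),\label{eq:div}\\
(1-q)xw(x)(gMf-fMg)(x)&=D(f,g)(x/q)-D(f,g)(x),\label{eq:green}
\end{align}
where the terms at $x/q$ are zero for $x=-1$. With $\al(x)=|A(x)B(qx)|^{1/2}$ we
have $|v(x)|=\al(x)|\om(x)\om(qx)|^{1/2}$, so that
\begin{equation}\label{eq:Dbound}
|D(f,g)(x)|\le\al(x)\big(\wt f(x)\wt g(qx)+\wt f(qx)\wt g(x)\big).
\end{equation}
For the same reason, $(Mf)(x)=\la f(x)$ with $x,x/q\in X$ implies
\begin{equation}\label{eq:three}
\big|\al(x)\wt f(qx)-\al(x/q)\wt f(x/q)\big|\le|\la-\be(x)|\,\wt f(x).
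\end{equation}

\begin{lemma}\label{lem:closed}
The operator $(M,\cD)$ is closed, and $(Mf,g)=(f,Mg)$ for $f,g\in\cD$.
\end{lemma}

\begin{proof}
Let $f,Mf\in\cH$. Near the origin $|\om(x)|\asymp|x|\asymp1/|v(x)|$. Summing
\eqref{eq:div} and using the Cauchy--Schwarz inequality, we see that
$\partial f$ has limits at $0^\pm$ and is bounded near $0$ by a multiple of the
graph norm of $f$. Summing $f(x)-f(qx)=\partial f(x)/v(x)$ gives the same for
$f$. So the four boundary values are continuous in the graph norm, and $M$ is
closed. Next sum \eqref{eq:green} over both branches. The terms at $0^\pm$
cancel, and those at infinity vanish by \eqref{eq:Dbound}, since $\al$ is
bounded there.
\end{proof}

Let $V_\la$ be the space of functions on $X$ that satisfy $Mf=\la f$ on
$X\setminus\{-1\}$ and the two matching conditions at the origin.

\begin{lemma}\label{lem:V}
The map $f\mapsto(f(0),f'(0))$ is a bijection $V_\la\to\C^2$. Every solution on
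one branch extends uniquely to an element of $V_\la$, and $D(f,g)$ is constant
for $f,g\in V_\la$. With $\rho=\min(1,|\la|^{-1/2})$ we have, uniformly in $\la$
and $f\in V_\la$,
\begin{equation}\label{eq:nearzero}
|f(x)|+\rho|\partial f(x)|\asymp[f]:=|f(0)|+\rho|f'(0)|,\qquad x\in X,\ |x|\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:div} the equation on a branch is equivalent to
\[
f(qx)=f(x)-\frac{\partial f(x)}{v(x)},\qquad
\partial f(qx)=\partial f(x)-(1-q)qx\,w(qx)(\la-ab)f(qx).
\]
So $(f,\rho\,\partial f)$ is transported from $x$ to $qx$ by two unipotent
triangular matrices. For $|x|\le\rho$ their off-diagonal entries are
$\cO(|x|/\rho)$. Hence the infinite product of these matrices converges, and its
partial products and their inverses are uniformly bounded. Together with
\eqref{eq:green} this proves the lemma.
\end{proof}

\section{Spectral decomposition}\label{sec:spectral}

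In this section $ab\ne0$. For $\la\in\C^*$ we define
\begin{equation}\label{eq:Delta}
\Delta(\la)=\begin{cases}
(ab/\la,qa/\la,qb/\la;q)_\infty\,\te(\la t_-t_+)&\text{in case (I)},\\
(ab/\la;q)_\infty\,\te(-\la t_+)&\text{in case (II)},
\end{cases}
\end{equation}
and $W(\la)=(1-q)t_-\te(t_+/t_-)\,\la\Delta(\la)$. The set of zeros of $\Delta$ is
\[
S=abq^\N\cup aq^{1+\N}\cup bq^{1+\N}\cup(t_-t_+)^{-1}q^\Z,
\quad\text{respectively}\quad S=abq^\N\cup-t_+^{-1}q^\Z.
\]
Let $d(\la)\in\{0,\dots,4\}$ be the order of vanishing of $\Delta$ at $\la$, and
let $J_d$ be the $d\times d$ Jordan block with eigenvalue $1$. The functions
$F_\pm(\cdot;\la)\in V_\la$ in the next statements are explicit basic
hypergeometric functions, defined in \S\ref{ssec:solutions}.

\begin{thm}\label{thm:main}
Assume Condition \ref{cond} and $ab\neq0$.
\begin{enumerate}[(i)]
\item The spectrum of $(M,\cD)$ is $S\cup\{0\}$, and $0$ is in the continuous
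spectrum. Each $\si\in S$ is an eigenvalue with eigenspace $\C F_+(\cdot;\si)$.
Its root space has the basis $\frac{d^j}{d\la^j}F_+(\cdot;\la)|_{\la=\si}$,
$0\le j<d(\si)$.
\item $(M,\cD)$ is similar to the orthogonal direct sum
$\bigoplus_{\si\in S}\si J_{d(\si)}$ on its maximal domain. In particular, $\cH$
has a Riesz basis consisting of Jordan chains of $L$.
\end{enumerate}
\end{thm}

All zeros of $\Delta$ are simple if and only if
\begin{equation}\label{eq:generic}
\begin{cases}
a,\ b,\ a/b,\ at_-t_+,\ bt_-t_+,\ abt_-t_+\notin q^\Z&\text{in case (I)},\\
-abt_+\notin q^\Z&\text{in case (II)}.
\end{cases}
\end{equation}
Otherwise infinitely many of them are multiple.

\begin{cor}\label{cor:main}
The following are equivalent: \eqref{eq:generic} holds; the eigenfunctions of
$L$ are complete in $\cH$; the normalized eigenfunctions form a Riesz basis; $L$
is similar to a normal operator. In that case, for $\si,\si'\in S$ and
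$f\in\cH$,
\[
\big(F_-(\cdot;\si),F_+(\cdot;\si')\big)=-\de_{\si,\si'}W'(\si),\qquad
f=-\sum_{\si\in S}\frac{(f,F_+(\cdot;\si))}{W'(\si)}\,F_-(\cdot;\si),
\]
with unconditional convergence in $\cH$.
\end{cor}

In \cite[Thm.~3.1]{GK} one is in case (II) with $\om>0$, $t_+>0$ and $ab>0$, and
the spectral variable is $\ga=-\la/ab$. Then \eqref{eq:generic} holds and $S$ is
real, and we recover the orthogonal basis of \cite{GK}.

\subsection{Asymptotic solutions}\label{ssec:solutions}
The $q$-Meixner function of \cite{GK} is
\[
\phi(x;\la)=\rphis22{-1/x,\ ab/\la}{a,\ b}{q,-\la x}.
\]
The product $(a,b;q)_\infty\phi(x;\la)$ is entire in $x,\la,a,b$. We use the
following identities from \cite[\S3.2]{GK}, which extend to complex parameters
by analyticity: $M\phi=\la\phi$ on $\C^*$, $\phi(-1;\la)=1$, and
\begin{equation}\label{eq:phi}
(a,b;q)_\infty\phi(x;\la)=(-\la x,ab/\la;q)_\infty
\rphis21{\la/a,\ \la/b}{-\la x}{q,\frac{ab}\la},\qquad|\la|>|ab|.
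\end{equation}

Next we define
\begin{align}
h(x)&=\Big(\frac{ab}\la,-\frac{q^2}{\la x};q\Big)_\infty
\rphis21{-q/ax,\ -q/bx}{-q^2/\la x}{q,\frac{ab}\la}\label{eq:h}\\
&=\sum_{n=0}^\infty\frac{(qb/\la;q)_n\,q^{n(n+1)/2}}{(q;q)_n\,(\la x)^n}
\Big(-\frac{q^{n+2}}{\la x},-\frac{bq^{n+1}}{\la x};q\Big)_\infty
\prod_{i=1}^{n}\Big(a+\frac{q^i}x\Big).\notag
\end{align}
The first expression requires $|\la|>|ab|$. The second follows from it by
Jackson's transformation \cite[(III.4)]{GR}. It shows that $h$ is entire in
$1/x,1/\la,a,b$, and that $h(x)\to1$ as $x\to\infty$. For $t\in\C^*$ and
$x=tq^k$, $k\in\Z$, we put
\begin{equation}\label{eq:F}
F_t(x)=\Gamma_t(x)h(x),\qquad
\Gamma_t(x)=(-ax,-bx;q)_\infty(\la t^2)^kq^{k(k-1)}.
\end{equation}
This is the asymptotic solution $\Phi_\ga$ of \cite[\S3.3]{GK}, renormalized so
that it has no poles in any parameter.

\begin{lemma}\label{lem:F}
We have
\begin{equation}\label{eq:hrec}
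h(qx)=\Big(1-\frac{\be(x)}\la\Big)h(x)-\frac{A(x/q)B(x)}{\la^2}\,h(x/q),
\end{equation}
and $MF_t=\la F_t$ on $tq^\Z$. On $-q^\N$ we have
$F_{-1}=(a,b,qa/\la,qb/\la;q)_\infty\,\phi$.
\end{lemma}

\begin{proof}
Put $H_j=(a_3q^j;q)_\infty\,{}_2\varphi_1(a_1q^j,a_2q^j;a_3q^j;q,Z)$. The basic
hypergeometric difference equation \cite[Exer.~1.12, 1.13]{GR} reads
\[
H_0=\big[1-a_3-(a_1+a_2)Z+(1+q)a_1a_2Z\big]H_1
+Z(a_3-qa_1a_2Z)(1-qa_1)(1-qa_2)H_2.
\]
For $(a_1,a_2,a_3,Z)=(-1/ax,-1/bx,-q/\la x,ab/\la)$ this is \eqref{eq:hrec}.
Since $A(x)\Gamma_t(qx)=\la\Gamma_t(x)$, the eigenvalue equation follows. For
$a,b\notin q^{-\N}$ a solution on all of $-q^\N$ is determined by its value at
$-1$, and the $q$-Gauss sum \cite[(II.8)]{GR} gives
$h(-1)=(qa/\la,qb/\la;q)_\infty$. This proves the last statement for such $a,b$,
and in general by continuity.
\end{proof}

We let $F_\pm=F_\pm(\cdot;\la)\in V_\la$ be the extension of
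$F_{t_\pm}|_{X_\pm}$, except that in case (II) we take
$F_-=(a,b;q)_\infty\phi$. The values $F_\pm(x;\la)$ are holomorphic in
$\la\in\C^*$, and $F_\pm(\cdot;\la)$ is never identically zero. For
$t=t_\pm$ and $x\in X_\pm$ we have
\begin{equation}\label{eq:Gamma}
\wt\Gamma_t(x)=\frac{\al(x)}{|\la|}\,\wt\Gamma_t(qx).
\end{equation}
As $\al(x)\to0$ at infinity, $\wt F_\pm$ is square summable on $X_\pm$.

\begin{prop}\label{prop:cas}
We have $D(F_+,F_-)=W(\la)$, and
\begin{equation}\label{eq:casphi}
(a,b;q)_\infty D(\phi,F_+)=(1-q)\la\,(ab/\la;q)_\infty\,\te(-t_+,-\la t_+).
\end{equation}
Every $f\in\cD$ with $Mf=\la f$, $\la\neq0$, is a multiple of both $F_+$ and $F_-$.
\end{prop}

\begin{proof}
Starting from a sufficiently small point of $tq^\Z$, the matrix product in the
proof of Lemma \ref{lem:V} converges locally uniformly in the parameters. So
$F_t(0)$ and $F_t'(0)$ are holomorphic in $t,\la\in\C^*$ and $a,b\in\C$. It
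therefore suffices to prove both formulas for generic parameters with
$|\la|>|ab|$.

Write $t=t_+$ and let $x=tq^k\to\infty$. By dominated convergence the
${}_2\varphi_1$-series in \eqref{eq:phi} tends to $1$. Thus
$\phi(qx)/\phi(x)\to0$, whereas $F_t(qx)/F_t(x)\to\la/ab$. Hence
$D(\phi,F_t)=\lim v(x)\phi(x)F_t(qx)$, and
\[
(a,b;q)_\infty D(\phi,F_t)=(1-q)(ab/\la;q)_\infty
\lim_{k\to-\infty}\frac{\te(-qx,-\la x)}{x}(\la t^2)^{k+1}q^{k(k+1)}.
\]
By \eqref{eq:theta} the expression under the limit equals $\la\,\te(-t,-\la t)$.
This proves \eqref{eq:casphi}, which is also the first formula in case (II).

Now consider the holomorphic functions $g$ on $\C^*$ with
$g(qt)=g(t)/\la t^2$. They form a two-dimensional space, as one sees from the
Laurent coefficients. Since $F_{qt}=F_t/\la t^2$, the function
\[
Q(s,t)=(1-q)^2\big(F_t'(0)F_s(0)-F_t(0)F_s'(0)\big)
\]
belongs to this space in each variable, and it is antisymmetric. The same holds
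for $s\,\te(t/s,\la st)$. The exterior square of a two-dimensional space is
one-dimensional, so $Q(s,t)=c\,s\,\te(t/s,\la st)$ with $c$ independent of $s$
and $t$. Taking $s=-1$, Lemma \ref{lem:F} and \eqref{eq:casphi} give
$c=(1-q)\la\,(ab/\la,qa/\la,qb/\la;q)_\infty$. So in case (I) we find
$D(F_+,F_-)=Q(t_-,t_+)=W(\la)$.

Finally, if $f\in\cD$ is an eigenfunction and $X_\pm$ is unbounded, then the
constant $D(f,F_\pm)$ is zero by \eqref{eq:Dbound}. In case (II) the equation at
$-1$ gives $f=f(-1)\phi$.
\end{proof}

\subsection{Uniform estimates}\label{ssec:estimates}
The local size of $M$ is measured by $\tau(x)=\max(|x|^{-2},|x|^{-1/2})$.
Indeed, $\al(x)^2=|(1+ax)(1+bx)(1+qx)|/(q|x|^4)$ does not vanish on $X$, so
\begin{equation}\label{eq:tau}
\al+|\be|\le C\tau\ \text{ on }\C^*,\qquad\al\asymp\tau\ \text{ on }X.
\end{equation}
Define $\xi=\xi(\la)>0$ by $\tau(\xi)=|\la|$. Thus $\xi=|\la|^{-1/2}$ for
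$|\la|\ge1$, and $\xi=|\la|^{-2}$ for $|\la|<1$. We call $x\in X$ \emph{inner}
if $|x|\le\xi$, and \emph{outer} otherwise. Let $x_\pm$ be the inner point of
$X_\pm$ of largest modulus, and put
\[
n_\pm=\wt\Gamma_{t_\pm}(x_\pm),\qquad
\chi_\la(x)=\min\big(|x|/\xi,\ \xi/|x|\big)^{\eta},\qquad\eta=\tfrac14.
\]
In case (II) with $|\la|<1$ we call the branch $X_-$ \emph{short}, and we put
$n_-=\xi^{1/4}$ instead. A short branch has no outer points. On every other
branch $|x_\pm|\asymp\xi$.

Let $\Sigma=\{ab,a,b,1/t_-t_+\}q^\Z\supset S$, and
\[
\Omega=\{\la\in\C^*\mid|\la-\si|\ge\ep|\si|\text{ for all }\si\in\Sigma\},
\qquad\Omega'=\Omega\cup\{\si\in S\mid|\si|<1\}.
\]
We take $\ep>0$ so small that the closures of the removed discs are disjoint and
$\Omega$ contains a circle $|\la|=r$. Note that $q\Omega=\Omega$. Constants may
depend on $\ep$.

\begin{lemma}\label{lem:W}
For $\la\in\Omega'$ and $d=d(\la)$ we have
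$|\la^dW^{(d)}(\la)|\asymp|\la|\,n_-n_+$.
\end{lemma}

\begin{proof}
By compactness only large and small $|\la|$ need attention. For each
$c\in\Sigma$ the quotient $|\te(c/\la)|/\vt(c/\la)$ is invariant under
$\la\mapsto q\la$. So it is $\asymp1$ on $\Omega\cup\Sigma$ outside the zeros of
$\te(c/\la)$. At these zeros the same holds with $\la\frac{d}{d\la}\te(c/\la)$
in the numerator. This also applies to $\te(\la/c)$. Moreover
$(c/\la;q)_\infty\to1$ as $\la\to\infty$, and
$(c/\la;q)_\infty/\te(c/\la)\to1$ as $\la\to0$. Hence
$|\la^{d-1}W^{(d)}(\la)|$ is comparable to $\vt(\la t_-t_+)$ for large $|\la|$,
and for small $|\la|$ to
\begin{equation}\label{eq:smallW}
\vt(ab/\la)\vt(qa/\la)\vt(qb/\la)\vt(\la t_-t_+)\quad\text{in case (I)},\qquad
\vt(ab/\la)\vt(\la t_+)\quad\text{in case (II)}.
\end{equation}

On a branch that is not short, write $t=t_\pm$ and $x=x_\pm=tq^k$. Then
\begin{equation}\label{eq:n}
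n_\pm^2=(1-q)\,|x\,(-ax,-bx,-qx;q)_\infty|\,|\la t^2|^{2k}q^{2k(k-1)}.
\end{equation}
For large $|\la|$ we have $|\la x^2|\asymp1$, and \eqref{eq:theta} gives
$n_\pm^2\asymp|\la t^2|^{2k}q^{k(2k-1)}\asymp\vt(\la t^2)$. The function
$\vt(\la t_-^2)\vt(\la t_+^2)/\vt(\la t_-t_+)^2$ is positive, continuous and
invariant under $\la\mapsto q\la$. So it is $\asymp1$, as required.

For small $|\la|$ we have $|\la^2x|\asymp1$ and
$|(-ax,-bx,-qx;q)_\infty|\asymp|qabt^3|^{-k}q^{-3k(k-1)/2}$. Therefore
\[
n_\pm^2\asymp|\la^2t/ab|^kq^{k(k-1)/2}\asymp\vt(\la^2t/ab).
\]
Under $\la\mapsto q\la$ the function $\vt(\la^2t/ab)^{1/2}$ is multiplied by
$q^{-1/2}|ab/\la^2t|$, and $\xi^{1/4}$ by $q^{-1/2}$. The two expressions in
\eqref{eq:smallW} are multiplied by $q^{-1}|a^2b^2/\la^4t_-t_+|$ and
$q^{-1}|ab/\la^2t_+|$. The multipliers match in both cases, and we conclude as
before.
\end{proof}

\begin{lemma}\label{lem:est}
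For $\la\in\Omega'$ the following hold.
\begin{enumerate}[(i)]
\item $\wt F_\pm(x)\le Cn_\pm\chi_\la(x)$ if $x$ is inner or $x\in X_\pm$.
\item $\wt F_\mp(x)\wt F_\pm(y)\le Cn_-n_+|x/y|$ if $x,y\in X_\pm$ are outer and $|x|\le|y|$.
\item $\sup_X\wt F_\pm\ge n_\pm/C$ if $|\la|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $F_\pm$ at the outer points of $X_\pm$.} Put $y_j=x_+q^{-j}$, so
that $\tau(y_j)\le C|\la|q^{j/2}$ for $j\ge-1$. By \eqref{eq:hrec} and
\eqref{eq:tau},
\[
|h(y_{j-1})-h(y_j)|\le Cq^{j/2}\max\big(|h(y_j)|,|h(y_{j+1})|\big),\qquad j\ge0.
\]
Iterating from $j=\infty$, where $h=1$, we first find $|h(y_j)|\le C$ and then
$|h(y_j)-1|\le Cq^{j/2}$, for $j\ge-1$. By \eqref{eq:Gamma},
\[
\wt F_+(y_j)=n_+\pi_j|h(y_j)|,\qquad
\pi_j=\prod_{l=1}^j\frac{\al(y_l)}{|\la|},\qquad j\ge0.
\]
The $l$-th factor is at most $Cq^{l/2}$, so only a bounded number of factors
exceed $q$. Hence
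\begin{equation}\label{eq:pi}
\pi_j/\pi_i\le Cq^{j-i},\qquad0\le i\le j.
\end{equation}
This gives (i) for $F_+$ at the outer points of $X_+$. Fixing $j$ so large that
$|h(y_j)|\ge\frac12$, and using $\al\asymp\tau$, gives (iii) for $F_+$. Since
$\al(x_+)\asymp|\la|$, we also obtain
\begin{equation}\label{eq:base}
\wt F_+(x_+)+\wt F_+(qx_+)\le Cn_+.
\end{equation}
The same argument applies to $F_-$ if $X_-$ is not short. In case (II) we then
have $\la\in\Omega$ and $|\la|\ge1$, so the factor $(qa/\la,qb/\la;q)_\infty$
relating $F_-$ to $F_{-1}$ has modulus $\asymp1$.

\emph{Step 2: the inner points.} Let $|\la|\ge1$, so that $\rho=\xi$. We have
$|\om(x)|\asymp|x|$ at the inner points and $|v(x_\pm)|\asymp1/\xi$. So
\eqref{eq:nearzero} and \eqref{eq:base} give $[F_\pm]\le Cn_\pm\xi^{-1/2}$, and
then $\wt F_\pm(x)\le Cn_\pm|x/\xi|^{1/2}$ at all inner points.

Let $|\la|<1$, so that $\rho=1$. For $f\in V_\la$ put
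\[
N(x)=\max\big(|x|^{-1/4}\wt f(x),\ |qx|^{-1/4}\wt f(qx)\big).
\]
Suppose that $x$ and $x/q$ are inner points and $|x|>q$. Then
$q^{1/2}\al(x)/\al(x/q)$ and its reciprocal are $1+\cO(1/|x|)$, and
\[
\frac{|\la-\be(x)|}{\al(x)}\le C\epsilon(x),\qquad
\epsilon(x)=|x/\xi|^{1/2}+|x|^{-1/2}.
\]
By \eqref{eq:three}, each of $N(x)$ and $N(x/q)$ is at most $1+C\epsilon(x)$
times the other. The sum of $\epsilon(x)$ over $q<|x|\le\xi$ is bounded
independently of $\xi$. Using \eqref{eq:nearzero} at the points with
$q<|x|\le1$, we obtain on both branches
\begin{equation}\label{eq:N}
N(x)\asymp[f],\qquad x\in X,\ q<|x|\le\xi.
\end{equation}
Together with \eqref{eq:nearzero} this shows $\wt f(x)\le C|x|^{1/4}[f]$ at all
inner points. If $X_\pm$ is not short, \eqref{eq:base} and \eqref{eq:N} give
$[F_\pm]\le Cn_\pm\xi^{-1/4}$. If $X_-$ is short, then $F_-(-1)=(a,b;q)_\infty$
and $F_-(-q)$ is bounded, so $[F_-]\asymp1=n_-\xi^{-1/4}$. This proves (i). In
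the short case \eqref{eq:N} at $x=x_+$ also gives (iii) for $F_-$.

\emph{Step 3: $F_\mp$ at the outer points of $X_\pm$.} Put
$Z_j=\pi_j\wt F_-(y_j)/n_-$. By Step 2 and \eqref{eq:three} we have
$Z_0,Z_1\le C$, and for $j\ge1$
\[
Z_{j+1}\le\Big|1-\frac{\be(y_j)}\la\Big|Z_j+\frac{\al(y_j)^2}{|\la|^2}Z_{j-1}
\le(1+Cq^{j/2})\max(Z_j,Z_{j-1}).
\]
So $Z_j\le C$, and $\wt F_-(y_i)\wt F_+(y_j)\le Cn_-n_+\pi_j/\pi_i$. Now
\eqref{eq:pi} gives (ii) on $X_+$. The proof on $X_-$ is the same.
\end{proof}

\subsection{The resolvent and the spectral projections}\label{ssec:resolvent}
We order $X$ by running through $X_-$ towards the origin and then through $X_+$
away from it. The Green kernel is
\[
G_\la(x,y)=G_\la(y,x)=\frac{F_-(x;\la)F_+(y;\la)}{W(\la)},\qquad x\preceq y.
\]

\begin{prop}\label{prop:res}
For $\la\in\Omega$ the resolvent $R_\la=(M-\la)^{-1}$ exists and is given by
$(R_\la f)(x)=(G_\la(x,\cdot),f)$. Moreover,
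\begin{equation}\label{eq:res}
\|\la R_\la\|\le C,\qquad\|\la R_\la e_x\|\le C|x/\xi(\la)|^\eta,\qquad x\in X.
\end{equation}
\end{prop}

\begin{proof}
Define $R_\la$ by the kernel. By Lemma \ref{lem:W} the matrix entries of
$\la R_\la$ with respect to $(e_x)$ have modulus
\begin{equation}\label{eq:entries}
|\la G_\la(x,y)|\,|\om(x)\om(y)|^{1/2}\asymp
\frac{\wt F_-(x)\wt F_+(y)}{n_-n_+},\qquad x\preceq y.
\end{equation}
By Lemma \ref{lem:est} this is at most $C\min(|x/y|,|y/x|)$ if $x$ and $y$ are
outer points of the same branch, and at most $C\chi_\la(x)\chi_\la(y)$ in all
other cases. Since $\sum_x\chi_\la(x)\le C$, the Schur test gives the first
bound. The second bound follows from the entries if $x$ is inner, and from the
first bound if $x$ is outer.

The function $G_\la(\cdot,y)$ lies in $\cD$. Substituting it into the difference
equation and using $D(F_+,F_-)=W(\la)$ gives
$(M-\la)G_\la(\cdot,y)=\de_y/\om(y)$. So $(M-\la)R_\la f=f$ for finitely
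supported $f$, and then for all $f\in\cH$ because $M$ is closed. Finally,
$M-\la$ is injective by Proposition \ref{prop:cas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The root spaces.} Since $\ep$ can be arbitrarily small, $R_\la$ exists on
$\C^*\setminus\Sigma$. Its Laurent coefficients at a point of $\Sigma$ are
bounded operators, whose kernels are the Laurent coefficients of $G_\la$. At a
point of $\Sigma\setminus S$ the singularity is therefore removable, and this
point is in the resolvent set.

Let $\si\in S$ and $d=d(\si)$, and let
\[
E_\si=-\frac1{2\pi i}\oint_{|\la-\si|=\ep|\si|}R_\la\,d\la
\]
be the Riesz projection, with range $\cH_\si$, see \cite[\S III.6.5]{Kato}. At
$\la=\si$ the functions $F_\pm$ are proportional and non-zero. So $R_\la$ has a
pole of order exactly $d$, the space $\cH_\si$ is the root space, and the
leading Laurent coefficient gives
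\begin{equation}\label{eq:top}
(M-\si)^{d-1}E_\si f=-\frac{d!}{W^{(d)}(\si)}\,(f,F_+(\cdot;\si))\,F_-(\cdot;\si).
\end{equation}
Thus $M-\si$ is nilpotent of index $d$ on $\cH_\si$. Its kernel is
one-dimensional by Proposition \ref{prop:cas}, so $\dim\cH_\si=d$.

Near $\si$ choose $g\in V_\la$, holomorphic in $\la$, with $D(F_+,g)=1$. Then
$F_-=c(\la)F_++W(\la)g$ with $c$ holomorphic, so $G_\la(x,y)$ has the same
principal part as $c(\la)F_+(x)F_+(y)/W(\la)$. Hence every $E_\si e_y$ lies in
the span of the $d$ derivatives listed in (i). By dimension they form a basis of
$\cH_\si$.

\emph{Completeness.} The sum of the $E_\si$ with $rq^k<|\si|<rq^{-k}$ equals
\[
-\frac1{2\pi i}\oint_{|\la|=rq^{-k}}R_\la\,d\la
+\frac1{2\pi i}\oint_{|\la|=rq^{k}}R_\la\,d\la,
\]
which is bounded uniformly in $k$ by \eqref{eq:res}. Apply it to $e_x$ and let
$k\to\infty$. The second term tends to $0$ by \eqref{eq:res}, since
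$\xi\to\infty$. The first term tends to $e_x$, because
\begin{equation}\label{eq:resid}
R_\la e_x=-\la^{-1}e_x+\la^{-1}R_\la Me_x.
\end{equation}
So these partial sums converge strongly to the identity.

\emph{Unconditional convergence.} We claim that
\begin{equation}\label{eq:local}
\|E_\si^*e_x\|=\|E_\si e_x\|\le C\chi_\si(x),\qquad\si\in S,\ x\in X.
\end{equation}
The equality holds since the kernel of $E_\si$ is symmetric. On the contour
defining $E_\si$ we have $\xi(\la)\asymp\xi(\si)$, so for $|x|\le\xi(\si)$ the
inequality follows from \eqref{eq:res}. For $|x|>\xi(\si)$ we insert
\eqref{eq:resid}. Its first term integrates to zero, and we get
\[
\|E_\si e_x\|\le C\|Me_x\|/|\si|\le C\tau(x)/|\si|\le C|\xi(\si)/x|^{1/2}.
\]
This proves \eqref{eq:local}.

The set $S$ lies in four geometric progressions, and
$\xi(q\la)\ge q^{-1/2}\xi(\la)$. Hence $\sum_\si\chi_\si(x)\le C$, as well as
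$\sum_x\chi_\si(x)\le C$. By \eqref{eq:local} both $\|E_\si f\|$ and
$\|E_\si^*f\|$ are at most $C\sum_x\chi_\si(x)\wt f(x)$, so the Schur test yields
\[
\sum_{\si\in S}\|E_\si f\|^2\le C\|f\|^2,\qquad
\sum_{\si\in S}\|E_\si^*f\|^2\le C\|f\|^2.
\]
By completeness,
$\|f\|^2=\sum_\si\langle E_\si f,E_\si^*f\rangle
\le C\|f\|\big(\sum_\si\|E_\si f\|^2\big)^{1/2}$.
So $f\mapsto(E_\si f)_\si$ is bounded and bounded below, with dense range in the
orthogonal sum $\bigoplus\cH_\si$. It is therefore an isomorphism. It
intertwines $R_\la$ with $\bigoplus(M|_{\cH_\si}-\la)^{-1}$, so $M$ is similar
to $\bigoplus M|_{\cH_\si}$ on its maximal domain.

\emph{The Jordan chains.} Put $T_\si=\si^{-1}(M-\si)|_{\cH_\si}$. Inserting a
factor $\la-\si$ in the integral for $E_\si$ gives $\|T_\si\|\le C$. For
$|\si|<1$, \eqref{eq:top} and Lemma \ref{lem:W} give
\begin{equation}\label{eq:topnorm}
\|T_\si^{d-1}E_\si\|\asymp\frac{\|F_-(\cdot;\si)\|\,\|F_+(\cdot;\si)\|}{n_-n_+},
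\end{equation}
which is at least $1/C$ by Lemma \ref{lem:est}(iii). We have $\|E_\si\|\le C$,
and only finitely many multiple zeros satisfy $|\si|\ge1$. So for every $\si$
there is a unit vector $u\in\cH_\si$ with $\|T_\si^{d-1}u\|\ge1/C$.

For fixed $d$, the pairs $(T,u)$ on $\C^d$ with $T^d=0$, $\|T\|\le C$, $\|u\|=1$
and $\|T^{d-1}u\|\ge1/C$ form a compact set, on which $u,Tu,\dots,T^{d-1}u$ are
linearly independent. Hence the bases $u,T_\si u,\dots,T_\si^{d-1}u$ are
equivalent to orthonormal bases, uniformly in $\si$. In these bases
$M|_{\cH_\si}=\si(1+T_\si)$ is $\si J_d$, which proves (ii). The operator
$\bigoplus\si J_{d(\si)}$ is injective with dense range, and $0$ is a limit
point of $S$. This completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}(ii) each of the four properties means that $d(\si)=1$
for all $\si\in S$. The formulas follow from \eqref{eq:top} with $d=1$, together
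with $E_\si F_-(\cdot;\si')=\de_{\si,\si'}F_-(\cdot;\si')$ and $f=\sum E_\si f$.
\end{proof}

\section{Orthogonality relations on $\R$}\label{sec:R}

We now identify the eigenfunctions in case (I), which contains the lattices with
$t_-<0<t_+$. The $q$-Meixner polynomials of \cite{GK} are
$m_n(x)=m_n(x;a,b)=\phi(x;abq^n)$. Comparing coefficients shows that the
substitution
\begin{equation}\label{eq:gauge}
f(x)=\frac{(-ax;q)_\infty}{(-qx;q)_\infty}\,g(ax/q)
\end{equation}
turns $M$ with parameters $(a,b)$ into $(a/q)^2$ times $M$ with parameters
$(q^2/a,qb/a)$. It preserves the matching conditions, and it preserves the norm
up to a constant factor.

\begin{cor}\label{cor:R}
In case (I), with $ab\ne0$ and \eqref{eq:generic}, the functions
\[
m_n(x;a,b),\qquad
\frac{(-ax;q)_\infty}{(-qx;q)_\infty}\,m_n\Big(\frac{ax}q;\frac{q^2}a,\frac{qb}a\Big),\qquad
\frac{(-bx;q)_\infty}{(-qx;q)_\infty}\,m_n\Big(\frac{bx}q;\frac{q^2}b,\frac{qa}b\Big),
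\]
$n\in\N$, together with $F_+(x;q^k/t_-t_+)$, $k\in\Z$, are orthogonal for
$(\cdot,\cdot)$. After normalization they form a Riesz basis of $\cH$. The dual
orthogonality relations are
\[
\sum_{\si\in S}\frac{F_-(x;\si)F_+(y;\si)}{W'(\si)}=-\frac{\de_{x,y}}{\om(x)},
\qquad x,y\in X.
\]
\end{cor}

\begin{proof}
By \eqref{eq:gauge} and the symmetry in $a$ and $b$, these are eigenfunctions in
$\cD$ for the eigenvalues $abq^n$, $bq^{n+1}$, $aq^{n+1}$ and $q^k/t_-t_+$. The
eigenvalues exhaust $S$, so Corollary \ref{cor:main} applies. The last formula
is the expansion of $\de_y$.
\end{proof}

Up to constant factors these are the families $m_n$, $\Phi_{-q^{1+n}/a}$,
$\Phi^\dag_{-q^{1+n}/b}$ and $\Phi_{\ga_k}$ of \cite[\S5]{GK}, where their
orthogonality is proved. If $a,b,t_\pm$ are real and satisfy
\eqref{eq:generic}, then $S\subset\R$. So $L$ is similar to a self-adjoint
operator, although for $t_-<0<t_+$ the weight changes sign infinitely often. On
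the other hand, for $a=b=q$ and $t_-<0<t_+$ every eigenvalue $q^{n+2}$ of $M$
carries a Jordan block of size three.

\section{The Pick function}\label{sec:pick}

In this section we return to the positive measures of \cite[Condition 2.4]{GK}.
So we are in case (II), with $t=t_+>0$, $ab>0$, and $(1+ax)(1+bx)>0$ on $X$.
These conditions are preserved when $t$ is replaced by $t^*=1/abt$. Let $\nu_t$
be $\om$ normalized to a probability measure, and write
$\phi_\ga(x)=\phi(x;-ab\ga)$. Then $\phi_\ga(x)=\phi_x(\ga)$ and
$m_n=\phi_{-q^n}$.

We use two evaluations from \cite[Prop.~2.3, Cor.~3.2]{GK}. First,
\[
\int m_nm_k\,d\nu_t=\frac{\de_{n,k}}{\varpi_n},\qquad
\varpi_n=\frac{q^n(a,b;q)_n}{(q;q)_n}=\frac{\om(-q^n)}{\om(-1)}.
\]
Second, for the orthogonal basis $\phi_\ga$, $\ga\in-q^\N\cup t^*q^\Z$, of $\cH$
the number $\|\phi_\ga\|^{-2}$ is a constant multiple of $|\ga|w(\ga)$.

Let $r_n(z)=\int\frac{m_n(z)-m_n(x)}{z-x}\,d\nu_t(x)$. The Nevanlinna functions
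with base point $x_0\in\R$ are
\begin{align*}
\mathsf A(z)&=(z-x_0)\sum_n\varpi_nr_n(x_0)r_n(z),&
\mathsf B(z)&=-1+(z-x_0)\sum_n\varpi_nr_n(x_0)m_n(z),\\
\mathsf C(z)&=1+(z-x_0)\sum_n\varpi_nm_n(x_0)r_n(z),&
\mathsf D(z)&=(z-x_0)\sum_n\varpi_nm_n(x_0)m_n(z).
\end{align*}
They do not depend on $t$. By Nevanlinna's theorem \cite[Ch.~3]{Akh}, applied
after translation by $x_0$, there is a unique Pick function $\Psi_t$, possibly
the constant $\infty$, with
\[
s(z):=\int\frac{d\nu_t(x)}{x-z}
=-\frac{\mathsf A(z)\Psi_t(z)-\mathsf C(z)}{\mathsf B(z)\Psi_t(z)-\mathsf D(z)},
\qquad z\in\C\setminus\R.
\]
The natural base point is $x_0=-1$, the left end of the support.

\begin{thm}\label{thm:pick}
For $x_0=-1$ and $z\in\C\setminus\R$ with $|z|>1$,
\[
-\frac1{\Psi_t(z)}=ab\sum_{n=0}^\infty\frac{q^n(q;q)_n}{(a,b;q)_{n+1}}
+\frac{(q;q)_\infty}{qt\,(a,b;q)_\infty}\,
\frac{\displaystyle\bpsi{-qat,\ -qbt}{q^2t/z,\ 0}{q,-\frac1z}}
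{\displaystyle\bpsi{-qat,\ -qbt}{q^2t/z,\ 0}{q,-\frac qz}}.
\]
For arbitrary $x_0\in\R$ define $p(-q^n)=m_n(x_0)$ and $r(-q^n)=r_n(x_0)$. Then,
for all $z\in\C\setminus\R$,
\begin{equation}\label{eq:pick}
\Psi_t(z)=\frac{p(0^-)F_{t^*}'(0)-p'(0^-)F_{t^*}(0)}
{r(0^-)F_{t^*}'(0)-r'(0^-)F_{t^*}(0)},
\end{equation}
where $F_{t^*}$ is given by \eqref{eq:F} with $\la=-abz$.
\end{thm}

The idea is that, by self-duality, $\nu_t$ is a spectral measure of $-M/ab$ on
the dual lattice $-q^\N\cup t^*q^\Z$. This operator extends the Jacobi operator
of the polynomials to a larger space. As the Krein--Naimark theory of such
extensions suggests, the parameter is then essentially the Weyl function of the
added branch. An extension of this kind is used in \cite{Gr3} to construct a
solution of the Al-Salam--Chihara moment problem.

\begin{proof}
We consider $M$ on $-q^\N\cup t^*q^\Z$. Its eigenfunctions are the $\phi_\ga$
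with $\ga\in-q^\N\cup tq^\Z$. Since $\phi_\ga(-1)=1$, the coefficients of
$\de_{-1}$ in this basis are proportional to $|\ga|w(\ga)$ and add up to $1$.
So $\de_{-1}=\sum_\ga\nu_t(\{\ga\})\phi_\ga$. Put $\la=-abz$ and
$Y=-ab\,R_\la\de_{-1}$. Then
\[
Y(-q^n)=\int\frac{m_n(\ga)}{\ga-z}\,d\nu_t(\ga)=r_n(z)+s(z)m_n(z).
\]
On the other hand, $Y$ is a non-zero multiple of $F_+$ by Proposition
\ref{prop:res}. So its boundary values are proportional to those of $F_{t^*}$.
Summing \eqref{eq:green} for $Y$ and $\overline Y$ over $t^*q^\Z$ shows that
$Y'(0)\overline{Y(0)}\notin\R$. In particular both boundary values are non-zero.

On $-q^\N$ we have
\[
MY=-ab(zY+\de_{-1}),\qquad Mp=-abx_0p,\qquad Mr=-ab(x_0r+\de_{-1}).
\]
The second equation holds since $p=\phi_{x_0}$. The third follows from the first
two for non-real $x_0$, and it is a polynomial identity in $x_0$. We sum
\eqref{eq:green} over $-q^\N$, using $p(-1)=1$, $r(-1)=0$ and $Y(-1)=s(z)$. This
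gives
\[
D(Y,p)(0^-)=-ab\,\om(-1)(\mathsf C+s\mathsf D),\qquad
D(Y,r)(0^-)=-ab\,\om(-1)(\mathsf A+s\mathsf B).
\]
As $\Psi_t=(\mathsf C+s\mathsf D)/(\mathsf A+s\mathsf B)$, this proves
\eqref{eq:pick}.

For $x_0=-1$ we have $p=1$ and $Lr=-ab\,\de_{-1}$. By \eqref{eq:div},
$\partial r$ is the constant $-ab\,\om(-1)$, whence
\begin{equation}\label{eq:r}
r(0^-)=-ab\sum_{n=0}^\infty\frac{q^n(q;q)_n}{(a,b;q)_{n+1}},\qquad
r'(0^-)=-\frac{ab\,(q;q)_\infty}{(1-q)(a,b;q)_\infty}.
\end{equation}
Now let $|z|>1$. In the ${}_2\varphi_1$-series \eqref{eq:h} at $x=t^*q^k$,
$k\in\N$, write the summation index as $k+j$, and use
\[
(-q^{1-k}/c;q)_{k+j}=c^{-k}q^{-k(k-1)/2}(-c;q)_k(-q/c;q)_j,\qquad c=at^*,\ bt^*.
\]
With $K$ independent of $k$, this gives
\[
F_{t^*}(t^*q^k)=K\sum_{j\in\Z}(q^{1+k+j};q)_\infty\,c_j,\qquad
c_j=\frac{(-qat,-qbt;q)_j}{(q^2t/z;q)_j}\Big(-\frac1z\Big)^j.
\]
The sum $\sum(1+q^j)|c_j|$ is finite. For $l\in\Z$ we have
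$0\le(q^l;q)_\infty\le1$ and
$(q^l;q)_\infty-(q^{l+1};q)_\infty=-q^l(q^{l+1};q)_\infty$. So dominated
convergence yields
\[
F_{t^*}(0)=K\sum_{j\in\Z}c_j,\qquad
F_{t^*}'(0)=-\frac{qK}{(1-q)t^*}\sum_{j\in\Z}q^jc_j.
\]
Substituting this and \eqref{eq:r} into \eqref{eq:pick} gives the first formula.
\end{proof}

\section{Limit transitions}\label{sec:limit}

It remains to consider $ab=0$, and by symmetry we take $a=0$. Then $M=L$, and
$S$ still denotes the set of zeros of \eqref{eq:Delta} in $\C^*$. In case (II)
the function $\phi={}_1\varphi_1(-1/x;b;q,-\la x)$ is a big $q$-Bessel function,
see \cite{CKK}. In case (I) the substitution $f=g/(-qx;q)_\infty$ changes the
weight into $1/(-qx,-bx;q)_\infty$. It turns $L/qb-1$, for $b\neq0$, into the
Al-Salam--Carlitz II operator of \cite{Gr2}.

\begin{thm}\label{thm:limit}
Assume Condition \ref{cond} and $a=0$. The conclusion of Theorem \ref{thm:main}
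holds if and only if
\[
q^2<|b|<1\quad\text{in case (I)},\qquad|b|<1\quad\text{in case (II)}.
\]
\end{thm}

After rescaling $x$, the condition in case (I) reads $q<|c/d|<q^{-1}$ for the
weight $1/(cx,dx;q)_\infty$ of \cite{Gr2}. This range contains all the positive
weights treated there.

\begin{proof}
The results of \S\ref{ssec:solutions} persist, since the identities there are
holomorphic in $a$ and $b$. We omit $0$ from $\Sigma$. The estimates of
\S\ref{ssec:estimates} for $|\la|\ge1$ need no change, so let $|\la|<1$. We now
take $\tau(x)=\max(|x|^{-2},|x|^{-1})$, so that $\xi=1/|\la|$, and in case (II)
we take $n_-=|\om(x_+)|^{1/2}$. Then \eqref{eq:tau} holds, except for the lower
bound on $\al$ when $b=0$. For $b\ne0$ write $|b|=q^{1+\ka}$, so that
$|w(x)|\asymp\max(1,|x|)^\ka$ on $X$.

Lemma \ref{lem:W} remains valid in case (II), and in case (I) for $b\neq0$. In
case (I), \eqref{eq:n} gives $n_\pm^2\asymp\vt(\la t_\pm)\vt(\la t_\pm/b)$. Under
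$\la\mapsto q\la$, both the resulting expression for $n_-n_+$ and
$\vt(qb/\la)\vt(\la t_-t_+)$ are multiplied by $|b/\la^2t_-t_+|$. In case (II),
with $x_+=t_+q^k$,
\[
n_-n_+=|\om(x_+)\Gamma_{t_+}(x_+)|\asymp|\la t_+|^kq^{k(k-1)/2}\asymp\vt(\la t_+).
\]
Step 1 of Lemma \ref{lem:est} is unchanged, except that for $b=0$ we lose (iii)
and \eqref{eq:base}. Step 3 is unchanged once the inner estimate is known.
Moreover, \S\ref{ssec:resolvent} works for any $0<\eta\le\frac14$. So for
sufficiency we only have to replace Step 2.

\emph{Sufficiency for $|\ka|<1$.} The functions $1$ and $1/w$ belong to $V_0$,
because $\partial(1/w)=(1-q)(b-q)$. For $b\ne q$ put $g_1=\xi^{-\ka/2}$ and
$g_2=\xi^{\ka/2}/w$. For $b=q$ put $g_1=1$ and
\[
g_2(x)=\sum_{j=1}^\infty\frac{xq^j}{1+xq^j}-\frac{\log\xi}{\log(1/q)}.
\]
In the latter case $\partial g_2=q(1-q)$, and $|g_2(x)|\le C(1+\log|\xi/x|)$ at
the inner points. In both cases $g_1,g_2\in V_0$, and $D(g_1,g_2)$ is a non-zero
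constant independent of $\xi$. With $\eta=\min(\frac14,\frac{1-|\ka|}2)$ we have
\begin{equation}\label{eq:g}
|\la|\big(\wt g_1(x)^2+\wt g_2(x)^2\big)\le C|x/\xi|^{2\eta},\qquad|x|\le\xi.
\end{equation}

For $f\in V_\la$ put $c_i=D(f,g_i)$ and $N=|c_1|+|c_2|$. Then
\begin{equation}\label{eq:var}
D(g_1,g_2)f(y)=c_2(x)g_1(y)-c_1(x)g_2(y),\qquad y\in\{x,qx\},
\end{equation}
and $|c_i(x)-c_i(qx)|=|\la|\wt f(qx)\wt g_i(qx)$ by \eqref{eq:green}. So for
inner $x$, each of $N(x)$ and $N(qx)$ is at most $1+C|x/\xi|^{2\eta}$ times the
other. As $N(0^-)=N(0^+)$, the values of $N$ at all inner points are comparable.

For $f=F_\pm$ we have $N(x_\pm)\le Cn_\pm|\la|^{1/2}$. If $X_\pm$ is not short,
this follows from \eqref{eq:Dbound}, \eqref{eq:base} and \eqref{eq:g}. On a
short branch it follows from $F_-(-1)=(b;q)_\infty$, $\partial F_-(-1)=\cO(\la)$
and $n_-|\la|^{1/2}\asymp\xi^{\ka/2}$. Now \eqref{eq:g} and \eqref{eq:var} give
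Lemma \ref{lem:est}(i) at the inner points. Part (iii) of that lemma is not
needed in case (II), where all zeros of $\Delta$ are simple.

\emph{Sufficiency for $|b|<q$ in case (II).} Here $|w(x)|\le C|w(y)|$ for
$x\preceq y$. The series for $\phi$ shows that
\begin{equation}\label{eq:phibound}
|\phi(x;\la)|\le C,\qquad|\la|\le1,\ |\la x|\le1.
\end{equation}
Hence $\wt F_-(x)\le Cn_-|x/\xi|^{1/2}$ at the inner points. With Steps 1 and 3
this bounds all entries \eqref{eq:entries} as before, except when $x$ and $y$
are both inner.

For these entries let $\la\in\Omega$ and $f=F_+/W(\la)$. On $X_+$ put
$N_1(x)=|\partial f(x/q)|$ and $N_2(x)=|v(x/q)f(x)|$. By Step 1,
$|F_+|\le C|\Gamma_{t_+}(x_+)|$ at $x_+$ and $x_+/q$. Also
$|v(x_+/q)\Gamma_{t_+}(x_+)|\asymp|W(\la)|$. So $N_1(x_+),N_2(x_+)\le C$. Fix
$c$ with $|b|/q<c<1$. For $|x|$ larger than some constant we have
$|v(x)/v(x/q)|\le c$, and \eqref{eq:div} gives
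\[
N_1(qx)\le N_1(x)+C|x/\xi|N_2(x),\qquad N_2(qx)\le cN_2(x)+N_1(qx).
\]
Thus $\max(N_1,(1-c)N_2)$ grows by at most a factor $1+C|x/\xi|$ from $x$ to
$qx$, and so it stays bounded. After a bounded number of further steps
\eqref{eq:nearzero} applies. Since $|v(y/q)|\asymp|w(y)|$ for large $y$, we find
$|f(y)|\le C/|w(y)|$ at all inner points. For inner $x\preceq y$ it follows that
$|G_\la(x,y)|\le C|w(x)w(y)|^{-1/2}$. So the entry \eqref{eq:entries} is at most
$C|x/\xi|^{1/2}|y/\xi|^{1/2}$, as required.

\emph{Necessity.} If $|b|>1$, then $1\in\cD$. If $|b|<q^2$ in case (I), then
$1/w\in\cD$. In both situations $0$ is an eigenvalue, so the conclusion fails.

Suppose that the conclusion holds in one of the remaining boundary cases. Then
the resolvent has kernel $G_\la$, since $G_\la(\cdot,y)\in\cD$ solves
$(M-\la)f=\de_y/\om(y)$. So \eqref{eq:topnorm} holds, and its left hand side is
bounded by similarity. By Step 1, $\|F_\pm\|\ge n_\pm/C$ if $X_\pm$ is not
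short. We show that the right hand side is nevertheless unbounded.

In case (II) with $|b|=1$ we have $n_-\asymp1$. As $\si\to0$,
$\phi(\cdot;\si)\to1$ pointwise, and $1\notin\cH$. So $\|F_-\|/n_-\to\infty$ by
Fatou's lemma.

In case (I), the substitution \eqref{eq:gauge} with $a$ and $b$ interchanged
replaces $b$ by $q^2/b$, so we may assume $|b|=q^2$. Take $\si=q^k/t_-t_+$ with
$k\to\infty$. Then $-\si t_+\notin q^\Z$, and \eqref{eq:casphi} gives
$|D(\phi,F_+)|\asymp|\si|\vt(\si t_+)\asymp n_+$. For $x\in X_+$ with
$1\le|x|\le\xi$ we have $\al(x)\asymp1/|x|$, and
$\wt\phi(x)+\wt\phi(qx)\le C|x|$ by \eqref{eq:phibound}. So \eqref{eq:Dbound}
gives $\wt F_+(x)+\wt F_+(qx)\ge n_+/C$ at all these points. Hence
$\|F_+\|^2/n_+^2\ge C^{-1}\log\xi\to\infty$.
\end{proof}

\end{document}
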